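# Compressible Navier–Stokes–Fourier equations with the van der Waals pressure law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions of the heat-conducting compressible Navier–Stokes equations with the van der Waals equation of state, for arbitrary data of finite energy and entropy. This law is not monotone and has a simple pole at the maximal density. We add neither a cold pressure nor radiation to it. In dimension two the viscosities may be constant. In dimension three we assume that the bulk viscosity has a simple pole, as in Enskog's theory of dense gases, with an arbitrarily small coefficient. The heat conductivity grows like a power of the temperature. The main point is to exclude concentrations of the pressure. For constant viscosities, this is done by testing the entropy balance with a time primitive of the pressure.

## 1. Introduction and main result

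The theory of global weak solutions for viscous compressible fluids in several dimensions begins with P.-L. Lions [19], for the barotropic law $P=\rho^\gamma$. The range of exponents was extended to $\gamma>d/2$ by Feireisl, Novotný and Petzeltová [14], and to $\gamma>9/8$ in $\mathbb R^3$ in a recent preprint of Liu and Zhang [20]. Non-monotone laws were treated by Feireisl [10] and by Bresch and Jabin [3].

For heat-conducting fluids, the theorems of Feireisl [11], Feireisl–Novotný [13] and Bresch–Desjardins [2] rely on a cold pressure growing like a power of the density. Bresch, Jabin and Wang studied heterogeneous pressures in [4], as a step towards physical laws that are thermodynamically unstable. In [5] they treated a virial expansion truncated at a finite order and dominated by a term $\rho^\gamma$.

The basic model of a real gas lies outside these results. It is the van der Waals law which, when the gas constant and the maximal density are normalized to one, reads
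$$P=\frac{\rho\vartheta}{1-\rho}-a\rho^2,\qquad e=c_v\vartheta-a\rho. \tag{1.1}$$
The obstacle is the weakness of the pole. For barotropic laws $P\sim(1-\rho)^{-\beta}$ in dimension three, weak solutions were constructed for large $\beta$ in [15] and for $\beta>5/2$ in [12]. For $\beta=1$ the usual estimates bound the pressure only in $L^1$, so it might converge to a singular measure. Poles of order greater than one in both the pressure and the bulk viscosity were studied in [6], without inertia or temperature. With heat conduction, singular laws have been treated for steady flows, see [16]. We know of no earlier global existence theorem with large data for the Navier–Stokes–Fourier system with (1.1) in dimension greater than one.

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\in\{2,3\}$, we consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\tag{1.2}$$
$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\operatorname{div}\mathbb S+\nabla P=0,\tag{1.3}$$
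$$\partial_t(\rho E)+\operatorname{div}((\rho E+P)u)=\operatorname{div}(\mathbb Su+\kappa(\vartheta)\nabla\vartheta),\tag{1.4}$$
where $E=|u|^2/2+e$. The initial values of $(\rho,\rho u,\vartheta)$ are $(\rho_0,m_0,\vartheta_0)$.

*Assumptions on the state law.*

**(P1)** For a constant $c_v>0$, the internal energy, entropy and pressure are given by
$$\rho e=c_v\rho\vartheta+V(\rho),\qquad \rho s=c_v\rho\log\vartheta-H(\rho),\qquad P=\vartheta\pi(\rho)+p_e(\rho),$$
where $\pi=\rho H'-H$ and $p_e=\rho V'-V$.

**(P2)** The functions $V$ and $H-\rho\log\frac{\rho}{1-\rho}$ belong to $C^\infty([0,1])$ and vanish at $0$, and $H''>0$ on $(0,1)$.

The law (1.1) corresponds to $H=\rho\log\frac\rho{1-\rho}$ and $V=-a\rho^2$. No monotonicity of $P$ is required.

*Assumptions on the transport coefficients.*

**(P3)** With $\mathbb Du$ the symmetric gradient and constants $\mu>0$, $\lambda+2\mu/d>0$, $\zeta\ge0$,
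$$\mathbb S=2\mu\,\mathbb Du+\Big(\lambda+\zeta\frac{\rho^2}{1-\rho}\Big)\operatorname{div}u\ \mathrm{Id}.$$

**(P4)** $\kappa\in C^\infty(0,\infty)$ and $C^{-1}(1+\vartheta^\alpha)\le\kappa(\vartheta)\le C(1+\vartheta^\alpha)$ for some $\alpha>2$.

*Weak solutions.* Let $G(\vartheta)=\int_1^\vartheta\kappa(z)\,dz/z$. This is a bijection from $(0,\infty)$ onto $\mathbb R$, and $\nabla G(\vartheta)=\kappa\nabla\vartheta/\vartheta$.

**Definition 1.1.** A global weak solution is a triple $(\rho,u,\vartheta)$, with $0\le\rho<1$ and $\vartheta>0$ a.e., which has the following properties on every bounded time interval.

1. One has $u,G(\vartheta)\in L^1_tW^{1,3/2}_x$, $\ \rho|u|^2,\rho\vartheta,\rho s\in L^\infty_tL^1_x$, and $P,\mathbb S,\rho su\in L^1_{t,x}$.
2. Equations (1.2)–(1.3) hold in distributions with data $\rho_0,m_0$.
3. The total energy is conserved: $\int\rho E(t)\,dx=\int\big(\frac{|m_0|^2}{2\rho_0}+\rho_0e(\rho_0,\vartheta_0)\big)dx$ for a.e. $t$.
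4. In distributions, with datum $\rho_0s(\rho_0,\vartheta_0)$,
$$\partial_t(\rho s)+\operatorname{div}(\rho su)-\Delta G(\vartheta)\ge\mathbf 1_{\rho>0}\Big(\frac{\mathbb S:\nabla u}{\vartheta}+\frac{\kappa|\nabla\vartheta|^2}{\vartheta^2}\Big).\tag{1.5}$$

**Theorem 1.2.** *Assume (P1)–(P4) and one of the following conditions:*

*(i) $d=2$, $\zeta=0$ and $\alpha>2c_v$;*

*(ii) $d\in\{2,3\}$ and $\zeta>0$.*

*Let $0\le\rho_0<1$, $\int\rho_0>0$, $\vartheta_0>0$, $m_0=0$ on $\{\rho_0=0\}$, and*
$$\int_{\mathbb T^d}\Big(\frac{|m_0|^2}{\rho_0}+\rho_0\vartheta_0+\rho_0|\log\vartheta_0|+|\log(1-\rho_0)|\Big)dx<\infty .$$
*Then there exists a global weak solution of (1.2)–(1.4).*

The last condition says exactly that the initial energy and entropy are finite. For the planar monatomic gas $c_v=1$, so (i) holds for every $\alpha>2$.

**Remark 1.3.** Replacing (1.4) by items 3 and 4 follows [13], with one difference. Without radiation the vacuum has no heat capacity, and we only assert that the entropy production there is nonnegative. A smooth weak solution with $0<\rho<1$ satisfies (1.4). Indeed (1.2), (1.3) and (1.5) give (1.4) with the sign $\ge$, and item 3 forces equality.

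**Remark 1.4.** The factor $\rho^2/(1-\rho)$ in (P3) is the density dependence that Enskog's theory gives to the bulk viscosity for the law (1.1), see [7, Ch. 16]. That theory also makes $\mu$ and $\kappa$ depend on $\rho$, and the viscosities depend on $\vartheta$. We do not cover these dependences. The case $d=3$, $\zeta=0$ also remains open. There the only missing step is Theorem 2.2 below.

## 2. The approximate system with a sketch of proof and a priori estimates

We write $\Omega_T=(0,T)\times\mathbb T^d$, $\iint$ for the integral on $\Omega_T$, and $L^pL^q$ for $L^p(0,T;L^q(\mathbb T^d))$. The symbol $p+$ denotes some fixed exponent larger than $p$. Constants may depend on $T$ and the data. We set
$$\sigma=1-\rho,\qquad \ell=-\log\sigma,\qquad \nu=2\mu+\lambda,\qquad \xi(\rho)=\nu+\zeta\rho^2/\sigma,\qquad D_t=\partial_t+u\cdot\nabla .$$
Finally $\mathcal R=\nabla^2\Delta^{-1}$, and $\Pi_N$ is the projection on the Fourier modes $|k|_\infty\le N$. Both are bounded on $L^p$, $1<p<\infty$, uniformly in $N$.

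### 2.1. The approximate system

Let $A(\rho)=\varepsilon(\sigma^{-6}-1)$, and put
$$P_{art}=\rho A'-A\ge0,\qquad p=\vartheta\pi(\rho)+P_{art}\ge0,\qquad j=\rho u-\varepsilon\nabla\rho .$$
We use a variant of the scheme of [11, 13]. We look for $\rho$, $u=\Pi_Nu$ and $\vartheta$ such that
$$\begin{aligned}
&\partial_t\rho+\operatorname{div}j=0,\\
&\Pi_N\big[\partial_t(\rho u)+\operatorname{div}(j\otimes u)-\operatorname{div}\mathbb S+\nabla(p+p_e)\big]=0,\\
&c_v(\rho\,\partial_t\vartheta+j\cdot\nabla\vartheta)-\operatorname{div}(\kappa\nabla\vartheta)=\mathbb S:\nabla u-\vartheta\pi\operatorname{div}u+\varepsilon A''|\nabla\rho|^2,
\end{aligned}\tag{2.1}$$
where $\operatorname{div}(j\otimes u)=\sum_k\partial_k(j_ku)$. The effective flux and its high frequency part are
$$F=p+p_e-\xi\operatorname{div}u,\qquad F^\sharp=(1-\Pi_N)F.$$
We take $N$ so large that the projection is negligible, which leaves a single limit to perform.

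**Theorem 2.1.** *For each small $\varepsilon>0$ there are $N\ge1/\varepsilon$ and a global smooth solution of (2.1), with $0<\rho<1$ and $\vartheta>0$, having the following properties.*

*At $t=0$, the functions $\rho$, $\rho u$, $\rho|u|^2$, $\rho\vartheta$, $\rho\log\vartheta$, $\ell$ converge in $L^1$ as $\varepsilon\to0$ to those given by the data, and $\varepsilon\|\sigma^{-6}\|_\infty+\varepsilon\|\nabla\rho\|_\infty\to0$.*

*On $\Omega_{1/\varepsilon}$,*
$$\|(1-\Pi_N)(p+p_e)\|_{L^{9/8}}+\|(1-\Pi_N)(\rho u\otimes u)\|_{L^{9/8}}+\|(1-\Pi_N)(\rho u)\|_{L^4L^2}\le\varepsilon,\tag{2.2}$$
$$\Big|\iint gF^\sharp\Big|\le\varepsilon\big(\|g\|_{L^\infty}+\|\nabla g\|_{L^2}\big)\quad\text{for every }g.\tag{2.3}$$

The proof is in the appendix. We fix a sequence $\varepsilon\to0$ and usually omit the index. The main contribution of the paper is the next statement.

**Theorem 2.2.** *Under (i) or (ii), the pressures $p$ are equi-integrable on every $\Omega_T$.*

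**Theorem 2.3.** *Let $d\in\{2,3\}$ and $\zeta\ge0$. If the pressures $p$ are equi-integrable on every $\Omega_T$, then a subsequence of the approximate solutions yields a global weak solution.*

These three results prove Theorem 1.2.

*The idea of Theorem 2.2.* The momentum equation provides a function $\Psi$, bounded in $L^\infty H^1$, with $\partial_t\Psi\approx p$. One would like to multiply this relation by $\ell$. However, the equation for $\ell$ contains $\operatorname{div}u/\sigma$, which is not controlled when $\zeta=0$. The same term appears in the equation for $\log\vartheta$, and it cancels in the entropy. We therefore use the multiplier
$$-\rho s=\ell-c_v\rho\log\vartheta+O(1).$$
It remains to prevent the temperature from compensating $\ell$. For this we average over a short time $\tau$. Viscosity keeps $\sigma$ below about $\tau^{(q-1)/2q}$ within time $\tau$ of a pressure peak, where $q$ is the integrability exponent of $\vartheta$. Temperatures above $\tau^{-1/q}$ are too rare to matter. Comparing the two exponents gives the condition $\alpha>2c_v$.

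### 2.2. Basic energy and entropy estimates

For a smooth solution of (2.1) and $b\in C^2(0,1)$,
$$\partial_tb(\rho)+\operatorname{div}(bu)=(b-\rho b')\operatorname{div}u+\varepsilon\Delta b-\varepsilon b''|\nabla\rho|^2.\tag{2.4}$$
Test the momentum equation with $u$, use (2.4) with $b=V+A$, and add the temperature equation. This gives
$$\frac d{dt}\mathcal E_\varepsilon=-\varepsilon\int V''|\nabla\rho|^2,\qquad \mathcal E_\varepsilon=\int\big(\rho E+A(\rho)\big).\tag{2.5}$$
Dividing the temperature equation by $\vartheta$ and using (2.4) with $b=H$ gives
$$\partial_t(\rho s)+\operatorname{div}J-\Delta G(\vartheta)=\Sigma,\tag{2.6}$$
where
$$J=\rho su+\varepsilon(H'-c_v\log\vartheta)\nabla\rho,\qquad \Sigma=\kappa|\nabla\log\vartheta|^2+\frac{\mathbb S:\nabla u+\varepsilon A''|\nabla\rho|^2}{\vartheta}+\varepsilon H''|\nabla\rho|^2 .$$
The function $\rho\sigma^2H''$ is continuous and positive on $[0,1]$. Hence
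$$\Sigma\ge c\Big(\kappa|\nabla\log\vartheta|^2+\frac{|\mathbb Du|^2+\xi|\operatorname{div}u|^2}{\vartheta}+\varepsilon\frac{|\nabla\rho|^2}{\rho\sigma^2}\Big).\tag{2.7}$$

**Lemma 2.4.** *For data as in Theorem 2.1, the following bounds hold on the interval of existence, uniformly in $\varepsilon$ and $N$:*
$$\sup_t\int\big(\rho|u|^2+\rho\vartheta+\rho|\log\vartheta|+\ell+A\big)+\iint\Sigma\le C,\tag{2.8}$$
$$\|\log\vartheta\|_{L^2H^1}+\|\vartheta\|_{L^2H^1}+\|\vartheta^{\alpha/2}\|_{L^2H^1}+\|u\|_{L^{4/3}W^{1,12/7}}\le C,\tag{2.9}$$
$$\|\sqrt\rho\,u\|_{L^{8/3}(\Omega_T)}+\|\sqrt\rho\,u\|_{L^{2+}L^3}+\|\varepsilon\nabla\rho\|_{L^{2+}L^3}\le C.\tag{2.10}$$

*Proof.* Choose a constant $\Theta\ge1$ with $\Theta H''\ge2|V''|$. By (2.5) and (2.6),
$$\frac d{dt}\Big(\mathcal E_\varepsilon-\Theta\int\rho s\Big)+\frac\Theta2\int\Sigma\le0.$$
Since $\vartheta-\Theta\log\vartheta\ge\frac12(\vartheta+|\log\vartheta|)-C$ and $|H-\ell|\le C$, this gives (2.8).

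The mass $M=\int\rho$ is constant in time and stays in a compact subset of $(0,1)$. The set $\{\rho(t)\ge M/2\}$ has measure at least $M/2$. By (2.8), $|u|+|\log\vartheta|\le C$ on a subset of measure at least $M/4$. Poincaré's inequality and (2.7) then give the bounds on $\vartheta$ in (2.9). In particular $\vartheta$ is bounded in $L^\alpha L^{3\alpha}$.

Set $r=2\alpha/(\alpha+1)>4/3$ and write $\mathbb Du=\sqrt\vartheta\,(\mathbb Du/\sqrt\vartheta)$. The inequalities of Hölder, Korn and Poincaré bound $u$ in $L^rW^{1,6\alpha/(3\alpha+1)}\subset L^rL^{3r}$. This completes (2.9).

Interpolation with $L^\infty L^2$ bounds $\sqrt\rho u$ in $L^{8/3}(\Omega_T)$ and in $L^{3r-2}L^3$, and $3r-2>2$. Finally we apply maximal regularity for the heat equation [17] to $\partial_t\rho-\varepsilon\Delta\rho=-\operatorname{div}(\rho u)$. After rescaling time it gives, with $C$ independent of $\varepsilon$,
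$$\|\varepsilon\nabla\rho\|_{L^{3r-2}L^3}\le C\big(\|\rho u\|_{L^{3r-2}L^3}+\varepsilon\|\nabla\rho(0)\|_{L^3}\big).\qquad\square$$

## 3. Technical preliminaries

### 3.1. A primitive of the pressure

Define
$$\Psi=-\Delta^{-1}\operatorname{div}\Pi_N(\rho u)+\int_0^t\!\!\int_{\mathbb T^d}F.$$
The momentum equation gives
$$\nabla\Psi=-\mathcal R\Pi_N(\rho u),\qquad \partial_t\Psi=F-F^\sharp+\mathcal R:(\rho u\otimes u)+r_\varepsilon,\tag{3.1}$$
where $r_\varepsilon=-(1-\Pi_N)\mathcal R:(\rho u\otimes u)-\varepsilon\Pi_N\mathcal R:(\nabla\rho\otimes u)$. We have $\varepsilon|\nabla\rho||u|\le C\sqrt{\varepsilon\Sigma}\,\sqrt\rho|u|$. Thus (2.2), (2.8) and (2.10) show that $r_\varepsilon\to0$ in $L^{1+}(\Omega_T)$.

**Lemma 3.1.** *The functions $p$ and $\xi\operatorname{div}u$ are bounded in $L^1(\Omega_T)$. Moreover $\Psi$ is bounded in $L^\infty H^1$, $\rho^{1/6}s$ in $L^2L^6$, and $J$ in $L^{1+}L^2$. Finally $J-\rho su\to0$ in $L^1$.*

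*Proof.* Since $\rho-M$ has zero mean and $\nabla\Psi$ is bounded in $L^\infty L^2$, the quantity
$$\iint(\rho-M)\partial_t\Psi=\Big[\int(\rho-M)\Psi\Big]_0^T-\iint j\cdot\nabla\Psi$$
is bounded. By (3.1), (2.3) and $\|\nabla\rho\|_{L^2}\le C\varepsilon^{-1/2}$, we get $\iint(\rho-M)F\le C$. Now $(\rho-M)p\ge\frac{1-M}2p-C(1+\vartheta)$. Also $\vartheta\xi\le C(\vartheta+p)$, so (2.7) gives, for every measurable set $B$,
$$\iint_B\xi|\operatorname{div}u|\le C\Big(\iint_B(\vartheta+p)\Big)^{1/2}.\tag{3.2}$$
Hence $\iint p\le C+C(\iint p)^{1/2}$. This proves the bounds on $p$, $\xi\operatorname{div}u$ and $\Psi$.

From $1/\sigma\le C(1+p/\vartheta)$ we obtain
$$\ell\le C+\log^+p+|\log\vartheta|.\tag{3.3}$$
This bounds $\rho^{1/6}s$ in $L^2L^6$. By (2.10), $\rho su$ and $\varepsilon\log\vartheta\,\nabla\rho$ are then bounded in $L^{1+}L^2$. The latter is $O(\sqrt\varepsilon)$ in $L^1$. Lastly $|H'|\le C/(\sqrt\rho\,\sigma)$, so $\varepsilon H'\nabla\rho=O(\sqrt\varepsilon)$ in $L^2$. $\square$

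For later use we note that, for every fixed $k$,
$$p\,\mathbf 1_{\ell\le k}\le C_k(1+\vartheta)\quad\text{is equi-integrable}.\tag{3.4}$$

### 3.2. Limits of products

We use a standard lemma, of the type found in [19].

**Lemma 3.2.** *Let $1<m<\infty$, $g_n\rightharpoonup g$ in $L^{m'}L^2$ and $v_n\rightharpoonup v$ in $L^mW^{1,3/2}$. Assume that each spatial Fourier coefficient of $g_n$ is bounded in $W^{1,1}(0,T)$. Then $g_nv_n\to gv$ in distributions.*

*Proof.* The embedding $W^{1,3/2}\subset L^2$ is compact. So for smooth $\varphi$, $(1-\Pi_k)(\varphi v_n)\to0$ in $L^mL^2$ as $k\to\infty$, uniformly in $n$. For fixed $k$, $\Pi_kg_n\to\Pi_kg$ strongly in $L^{m'}L^2$ by Helly's theorem. $\square$

The assumption on Fourier coefficients holds for $\rho u$, for $\rho s$, for $\rho\log\rho$ and for $b(\rho)$ with $b\in C^2([0,1])$. This follows from (2.1), (2.4), (2.6) and the bounds above.

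## 4. Proof of Theorem 2.2

In Sections 4.1–4.4 we assume (i). Case (ii) is treated in Section 4.5.

### 4.1. Truncation and time averaging

Since $\alpha>2c_v$, we may choose $q\in(\alpha,\alpha+1)$ and $\eta_1,\eta_2$ such that
$$\frac{c_v}q<\eta_1<\eta_2<\frac{q-1}{2q}.\tag{4.1}$$
Fix $\omega\in C_c^\infty([0,T))$ with $0\le\omega\le1$, and $K\ge1$. Let $h$ be smooth and bounded, with $0\le h'\le1$ and $h(z)=z$ for $|z|\le K$. Until the last step of Section 4.4, constants may depend on $\omega$ and $K$.

As $\zeta=0$, we have $F^\sharp=(1-\Pi_N)(p+p_e)$. So (3.1) reads $\partial_t\Psi=p+f$, where $f=f_1+f_2$,
$$f_1=p_e-\nu\operatorname{div}u+\mathcal R:(\rho u\otimes u),\qquad f_2=r_\varepsilon-F^\sharp\to0\ \text{ in }L^{1+}.$$
Put $X=\omega(t)h(\Psi)$, which vanishes for $t\ge T$. Then
$$\partial_tX=\tilde p+\tilde f,\qquad \tilde p=\omega h'(\Psi)p\ge0,\qquad \tilde f=\omega h'(\Psi)f+\omega'h(\Psi),$$
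and $\tilde f$ is bounded in $L^{1+}$. Our aim is to show that
$$\mathcal D=\lim_{k\to\infty}\limsup_{\varepsilon\to0}\iint\tilde p\,\mathbf 1_{p>k}$$
vanishes. For small $\tau>0$ we write
$$g_\tau(t)=\frac1\tau\int_t^{t+\tau}g(t')\,dt',\qquad L=\log\frac1\tau .$$
In Sections 4.1–4.4, $o(1)$ denotes a quantity with $\lim_{\tau\to0}\limsup_{\varepsilon\to0}|o(1)|=0$.

**Lemma 4.1.** *The function $\rho\vartheta^q$ is bounded in $L^1$, and $\mathbf 1_{\rho\ge1/2}\operatorname{div}u$ is bounded in $L^{2q/(q+1)}$. With $Z=1+\ell+\rho|\log\vartheta|$ and $C$ independent of $\tau$,*
$$\limsup_{\varepsilon\to0}\iint Z|\tilde f_\tau|\le C.\tag{4.2}$$

*Proof.* In dimension two, (2.9) bounds $\vartheta^\alpha$ in $L^1L^k$ for every finite $k$. For $1/k=\alpha+1-q$,
$$\int\rho\vartheta^q\le\|\vartheta^\alpha\|_{L^k}\|\rho\vartheta\|_{L^1}^{q-\alpha}.$$
This proves the first claim, and the second follows from (2.7).

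Let $r=2\alpha/(\alpha+1)$ again. As in Lemma 2.4, $u$ is bounded in $L^rW^{1,m}$ for every $m<2$, hence in $L^rL^k$ for every finite $k$. Since $\rho u$ is bounded in $L^\infty L^2$, $f_1$ is bounded in $L^rL^m$ for every $m<2$.

By (2.8), (2.9) and (3.3), $Z$ is bounded in $L^\infty L^1\cap L^2L^k$ for every finite $k$. By interpolation it is bounded in $L^{r'}L^{m'}$ whenever $m'<\alpha$. Since $\alpha>2$, we may take $m<2$, and the contribution of $f_1$ to (4.2) is bounded. So is that of $\omega'h$.

For fixed $\tau$, $|f_2|_\tau\to0$ in $L^\infty L^{1+}$. Hence the contribution of $f_2$ tends to zero. $\square$

### 4.2. The entropy as a multiplier

**Lemma 4.2.** *Let $y=\min(1,\,qL^{-1}\log^+\vartheta)$. Then*
$$\frac1L\iint\ell\,\tilde p_\tau\le\frac{c_v}q\iint y\,\tilde p_\tau+o(1).$$

*Proof.* We test (2.6) with $X_\tau$:
$$\iint(-\rho s)(\tilde p_\tau+\tilde f_\tau)=\int(\rho sX_\tau)\big|_{t=0}+\iint\Sigma X_\tau+\iint J\cdot\nabla X_\tau-\iint\nabla G(\vartheta)\cdot\nabla X_\tau .\tag{4.3}$$
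The function $X_\tau$ is bounded in $L^\infty(\Omega_T)\cap L^\infty H^1$. So the first three terms on the right are bounded.

For the last term, (2.10) and (3.1) give $\|\nabla X_\tau\|_{L^\infty L^3}\le C/\tau$. Let $w=1+\vartheta^{\alpha/2}$, so that $\kappa\le Cw^2$. We use the two-dimensional inequality $\|w\|_{L^k}\le C\sqrt k\,\|w\|_{H^1}$. For $k\ge6$, Hölder's inequality gives
$$\int\kappa|\nabla X_\tau|^2\le C\|w\|_{L^k}^2\|\nabla X_\tau\|_{L^2}^{2-12/k}\|\nabla X_\tau\|_{L^3}^{12/k}\le Ck\,\tau^{-12/k}\|w\|_{H^1}^2 .$$
Taking $k=L$, we obtain
$$\Big|\iint\nabla G(\vartheta)\cdot\nabla X_\tau\Big|\le\Big(\iint\Sigma\Big)^{1/2}\Big(\iint\kappa|\nabla X_\tau|^2\Big)^{1/2}\le C\sqrt L.\tag{4.4}$$
This is the essential use of $d=2$.

We have $-\rho s\ge\ell-c_v\rho\log^+\vartheta-C$ and $|\rho s|\le CZ$. Therefore (4.2)–(4.4) yield
$$\frac1L\iint\ell\,\tilde p_\tau\le\frac{c_v}L\iint\tilde p_\tau\,\rho\log^+\vartheta+o(1).$$
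Next we split
$$\rho\log^+\vartheta\le\frac Lq\,y+\rho\log^+(\tau^{1/q}\vartheta).$$
Since $X$ is bounded, $\tilde p_\tau=\partial_tX_\tau-\tilde f_\tau\le C/\tau+|\tilde f_\tau|$. Moreover $\log^+(\tau^{1/q}\vartheta)\le\min(\tau\vartheta^q,\log^+\vartheta)$. Hence
$$\iint\tilde p_\tau\,\rho\log^+(\tau^{1/q}\vartheta)\le C\iint\rho\vartheta^q+\iint Z|\tilde f_\tau|,$$
and Lemma 4.1 concludes the proof. $\square$

### 4.3. Removing the time average

Choose a smooth function $\chi$ on $[0,\infty)$ which vanishes near $0$, satisfies $0\le\chi(z)\le z$, and equals $\eta_1$ on $[\eta_2,\infty)$. Set $b(\rho)=\chi(\ell/L)$, so that $b\le\ell/L$.

**Lemma 4.3.** *One has $\iint b\,\tilde p=\iint b\,\tilde p_\tau+o(1)$.*

*Proof.* At each time $b$ is supported in $\{\ell\ge cL\}$. This set has measure at most $C/L$, and lies in $\{\rho\ge1/2\}$ for small $\tau$. Moreover
$$|b'(\rho)|\le C\tau^{-\eta_2},\qquad |b'(\rho)|^2+|b''(\rho)|\le\frac C{L\sigma^2}.$$
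Since $\tilde f$ is bounded in $L^{1+}$, we have $\iint b(|\tilde f|+|\tilde f_\tau|)=o(1)$. It thus suffices to prove that $\iint b\,\partial_tY=o(1)$ for $Y=X-X_\tau$.

The function $Y$ is bounded in $L^\infty(\Omega_T)\cap L^\infty H^1$, and $\|Y\|_{L^1}\le\tau\|\partial_tX\|_{L^1}\le C\tau$. By (2.4),
$$\begin{aligned}\iint b\,\partial_tY={}&-\int(bY)\big|_{t=0}-\iint b\,u\cdot\nabla Y+\iint(\rho b'-b)Y\operatorname{div}u\\&+\varepsilon\iint\nabla b\cdot\nabla Y+\varepsilon\iint b''|\nabla\rho|^2Y=I_1+\dots+I_5.\end{aligned}$$
The support property and (2.7) give $|I_1|+|I_5|\le C/L$ and $|I_4|\le C\sqrt\varepsilon$. Next,
$$|I_2|\le C\|bu\|_{L^1L^2}\le CL^{-1/6}\|\sqrt\rho\,u\|_{L^1L^3}.$$
Finally, by Lemma 4.1 and interpolation between $L^1$ and $L^\infty$,
$$|I_3|\le C\tau^{-\eta_2}\|Y\|_{L^{2q/(q-1)}}\le C\tau^{\frac{q-1}{2q}-\eta_2}.$$
This tends to zero by (4.1). $\square$

### 4.4. Conclusion for constant viscosities

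Lemmas 4.2 and 4.3 give
$$\iint b\,\tilde p\le\frac{c_v}q\iint y\,\tilde p_\tau+o(1).$$
We have $b=\eta_1$ on $\{\ell\ge\eta_2L\}$. By (3.4), $\limsup_\varepsilon\iint b\tilde p\ge\eta_1\mathcal D$ for each fixed $\tau$. On the other hand $0\le y\le1$ and $\iint y\le C/L$, so for every $k$
$$\iint y\,\tilde p_\tau\le\iint\tilde p\,\mathbf 1_{p>k}+\frac{Ck}L.$$
Letting $\varepsilon\to0$, then $\tau\to0$, then $k\to\infty$, we find $\eta_1\mathcal D\le(c_v/q)\mathcal D$. By (4.1), $\mathcal D=0$.

It remains to remove the truncation $h$. Integrating $\partial_t(\Psi-h(\Psi))=(1-h'(\Psi))(p+f)$ gives
$$\iint(1-h'(\Psi))\,p\le2\sup_t\int_{|\Psi|>K}|\Psi|+\iint_{|\Psi|>K}|f|.$$
The right side tends to zero as $K\to\infty$, uniformly in $\varepsilon$. Hence $\omega p$ is equi-integrable. Since $\omega$ and $T$ are arbitrary, case (i) is proved.

### 4.5. The case of a singular bulk viscosity

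Let $\zeta>0$ and $d\in\{2,3\}$. Now $1/\sigma\le C\xi$, so $\operatorname{div}u/\sigma$ is bounded in $L^1$ by Lemma 3.1. From (3.1) and the continuity equation,
$$D_t\Psi=p-\zeta\frac\rho\sigma\operatorname{div}u-F^\sharp+f,\qquad D_t\ell=-\frac\rho\sigma\operatorname{div}u+\varepsilon\Delta\ell-\varepsilon|\nabla\ell|^2,$$
where
$$f=p_e-(\nu-\zeta\rho)\operatorname{div}u+\mathcal R:(\rho u\otimes u)+u\cdot\nabla\Psi+r_\varepsilon$$
is bounded in $L^{1+}$. In particular
$$D_t\Psi+F^\sharp,\qquad D_t\ell-\varepsilon\Delta\ell,\qquad \varepsilon|\nabla\ell|^2\qquad\text{are bounded in }L^1.\tag{4.5}$$
Following Vaigant and Kazhikhov [21], we eliminate the bulk stress by setting $\Phi=\Psi-\zeta\ell$. Then
$$D_t\Phi\ge p+f-F^\sharp-\zeta\varepsilon\Delta\ell.\tag{4.6}$$

Let $R=(\Psi^2+\ell^2)^{1/2}$ and $K\ge3$. Put $g=g_0(\log R/\log K)$, where $g_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Consider $g$ as a function of $(\Psi,\ell)$. Since $|\Phi|\le CR$, the following are all bounded by $C/\log K$: the first derivatives of $g$, the functions $\Phi g_\Psi$ and $\Phi g_\ell$, and their first derivatives.

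Multiplying (4.6) by $g$ and integrating by parts, we get
$$\begin{aligned}\iint gp\le{}&\Big[\int\Phi g\Big]_0^T-\iint\Phi g\operatorname{div}u-\iint gf\\&+\iint gF^\sharp-\zeta\varepsilon\iint\nabla g\cdot\nabla\ell-\iint\Phi\,(g_\Psi D_t\Psi+g_\ell D_t\ell).\end{aligned}$$
In the second line we use (4.5), integrate $\varepsilon\Delta\ell$ by parts, and apply (2.3) to the two terms containing $F^\sharp$. That line is at most $C/\log K+C\sqrt\varepsilon$.

The terms of the first line are supported in $\{R\ge K\}$, a set of measure at most $C/K$ at each time. Each has an upper bound which tends to zero as $K\to\infty$, uniformly in $\varepsilon$:

- At $t=T$, we have $\Phi\le|\Psi|$, which is bounded in $L^2$.
- At $t=0$, $\Phi$ is equi-integrable by Theorem 2.1.
- The function $f$ is bounded in $L^{1+}$.
- We have $|\Phi g|\le CR^2/K$. Also $R^2\operatorname{div}u$ is bounded in $L^1$, because $\Psi^2$ is bounded in $L^\infty L^3$ and $\ell^2\le C\xi$.

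Hence $\lim_{K\to\infty}\limsup_\varepsilon\iint p\,\mathbf 1_{\ell\ge K^2}=0$. Together with (3.4), this proves case (ii). $\square$

## 5. Proof of Theorem 2.3

We restore the index $n$ and extract subsequences freely, with a diagonal procedure in $T$. Bars denote weak limits, and $\rho,u$ are the weak limits of $\rho_n,u_n$. By (2.8) and the convexity of $\ell$, we have $\rho<1$ a.e.

By (3.2), $F_n$ and $\mathbb S_n$ are equi-integrable. The bound on $\ell_n$ shows that $P_{art}\to0$ in measure, hence in $L^1$. Since $A\le C(\varepsilon+P_{art})$, also $A(\rho_n)\to0$ in $L^1$. Lemma 3.2 gives
$$\overline{\rho u\otimes u}=\rho u\otimes u,\qquad \overline{b(\rho)u}=\overline{b(\rho)}\,u,\qquad \overline{b(\rho)\vartheta}=\overline{b(\rho)}\,\overline\vartheta,\tag{5.1}$$
for $b\in C^2([0,1])$ and for $b=\rho\log\rho$. In particular (1.2) holds.

We recall the commutator lemma of DiPerna and Lions [9]. If $g\in L^\infty$, $u\in L^1W^{1,1}$, and $[\cdot]_h$ denotes mollification in $x$, then
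$$\operatorname{div}[gu]_h-\operatorname{div}([g]_hu)\to0\quad\text{in }L^1\text{ as }h\to0.\tag{5.2}$$
Consequently $\rho$ satisfies (2.4) with $\varepsilon=0$ and datum $b(\rho_0)$, for the same functions $b$.

### 5.1. The effective flux

The following lemma is Lions' identity [19] in our setting. To handle the term $\varepsilon b''|\nabla\rho|^2$, we use a truncation in the manner of Boccardo and Murat [1].

**Lemma 5.1.** *For $b\in C^2([0,1])$, one has $\overline{b(\rho)F}=\overline{b(\rho)}\;\overline F$.*

*Proof.* Let $S_k=e^{\Delta/k^2}$, $\mathcal R^k=(1-S_k)\mathcal R$ and $v=(1-S_k)\Psi_n$. Then $\|v\|_{L^\infty L^2}\le C/k$ and $\|\nabla v\|_{L^\infty L^2}\le C$. By (3.1) and (2.2), up to a term that tends to zero in $L^1$ as $n\to\infty$,
$$D_tv=(1-S_k)(F_n-F_n^\sharp)+\mathcal C,\qquad \mathcal C=\sum_{i,l}[\mathcal R^k_{il},u_n^i](\rho_nu_n^l).$$

We claim that $\|\mathcal C\|_{L^1}\to0$ as $k\to\infty$, uniformly in $n$. Split $u_n^i=\Pi_mu_n^i+(1-\Pi_m)u_n^i$ inside the commutator. The symbol of $\mathcal R^k$ is Lipschitz with constant $C/k$, so the first part contributes at most $C_m/k$. The second contributes at most $C\|(1-\Pi_m)u_n\|_{L^1L^3}\|\rho_nu_n\|_{L^\infty L^2}$. This is uniformly small for large $m$, by (2.9).

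Let $\mathcal T(z)=\eta\arctan(z/\eta)$ and $\varphi\in C_c^\infty(\Omega_T)$. Write $b_n=b(\rho_n)$. By (2.4) and (2.7),
$$\iint\varphi b_n\mathcal T'(v)D_tv=-\iint\mathcal T(v)\big[b_nD_t\varphi+\varphi(\partial_tb_n+\operatorname{div}(b_nu_n))\big]=O(\eta)+O(\sqrt\varepsilon).$$
The contribution of $F_n^\sharp$ to the left side is at most $C_\eta\sqrt\varepsilon$, by (2.3).

The functions $(1-S_k)F_n$ are equi-integrable uniformly in $k$ and $n$. Also $\mathcal T'(v)\to1$ in measure as $k\to\infty$, uniformly in $n$. Letting $n\to\infty$, then $k\to\infty$, then $\eta\to0$, we get
$$\lim_{k\to\infty}\limsup_{n\to\infty}\Big|\iint\varphi b_nF_n-\iint S_k(\varphi b_n)F_n\Big|=0.$$
For fixed $k$, $S_k(\varphi b_n)\to S_k(\varphi\overline b)$ boundedly and in measure, by Helly's theorem. So the second integral tends to $\iint S_k(\varphi\overline b)\overline F$. As $k\to\infty$ this tends to $\iint\varphi\overline b\,\overline F$. $\square$

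### 5.2. Compactness of the density

**Lemma 5.2.** *One has $\rho_n\to\rho$ in $L^1(\Omega_T)$ and $\varepsilon_n\iint|\nabla\rho_n|^2\to0$.*

*Proof.* Let $\mathcal V=\overline{\rho^2}-\rho^2$ and $\delta=\overline{\rho\log\rho}-\rho\log\rho$. Since $(\rho\log\rho)''\ge1$ on $(0,1]$, we have $0\le\mathcal V\le2\delta$. Write
$$\operatorname{div}u_n=\vartheta_n\frac\pi\xi(\rho_n)+\frac{p_e}\xi(\rho_n)-\frac{F_n}{\xi(\rho_n)}+\frac{P_{art}}{\xi(\rho_n)}.$$
The functions $1/\xi$ and $p_e/\xi$ are smooth on $[0,1]$. The function $\pi/\xi$ is smooth on $[0,1]$ if $\zeta>0$, and increasing if $\zeta=0$. In both cases
$$\vartheta_n(\rho_n-\rho)\Big(\frac\pi\xi(\rho_n)-\frac\pi\xi(\rho)\Big)\ge-C\vartheta_n(\rho_n-\rho)^2 .$$
We multiply the formula for $\operatorname{div}u_n$ by $\rho_n-\rho$ and pass to weak limits. By (5.1) and Lemma 5.1,
$$\overline{\rho\operatorname{div}u}-\rho\operatorname{div}u\ge-C(1+\overline\vartheta+|\overline F|)\,\mathcal V\ge-B\delta,\qquad B\in L^1(\Omega_T).$$
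Now pass to the limit in (2.4) with $b=\rho\log\rho$, and subtract the equation satisfied by the limit. This gives
$$\partial_t\delta+\operatorname{div}(\delta u)\le B\delta,\qquad \delta|_{t=0}=0.$$

Since $B$ is only integrable, we use a logarithmic functional, in the spirit of [8] and of the weights of [3]. By (5.2), up to errors that tend to zero in $L^1$,
$$D_t[\rho]_h=-[\rho]_h\operatorname{div}u,\qquad D_t[\delta]_h\le[B\delta]_h-[\delta]_h\operatorname{div}u.$$
Apply the chain rule to $[\rho]_h\log(1+[\delta]_h/\eta)$, which is nondecreasing in $[\delta]_h$, and let $h\to0$. For a.e. $t$,
$$\int\rho\log\Big(1+\frac\delta\eta\Big)(t)\,dx\le\iint\big(B+|\operatorname{div}u|\big).$$
Letting $\eta\to0$ gives $\rho\delta=0$. On $\{\rho=0\}$ we have $\mathcal V\le\overline{\rho^2}\le\rho=0$. Hence $\mathcal V=0$, which is the first claim.

For the second, integrate (2.4) with $b=\rho^2$ and subtract the corresponding identity for the limit. The difference shows that $\varepsilon_n\int_0^t\int|\nabla\rho_n|^2\to0$ for a.e. $t$. $\square$

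### 5.3. The temperature in the fluid

Let $z_n=\log\vartheta_n$. We apply Lemma 3.2 to $\rho_ns_n$ and $\arctan z_n$. Since $\rho_n$ and $H(\rho_n)$ converge strongly,
$$\rho\,\big(\overline{z\arctan z}-\overline z\;\overline{\arctan z}\big)=0.$$
Thus the nonnegative functions $\rho(z_n-\overline z)(\arctan z_n-\arctan\overline z)$ tend to zero in $L^1$. Along a subsequence,
$$\vartheta_n\to\vartheta:=e^{\overline z}\quad\text{a.e. on }\{\rho>0\}.$$

On $\{\rho=0\}$ we have $\rho_n\to0$ a.e., while $\vartheta_n$ and $z_n$ are bounded in $L^2$. Hence $\rho_n\vartheta_n$, $\rho_ns_n$ and $\vartheta_n\pi(\rho_n)$ converge in measure on all of $\Omega_T$. By equi-integrability they converge in $L^1$, to $\rho\vartheta$, $\rho s$ and $\vartheta\pi(\rho)$. These limits do not depend on the values of $\vartheta$ in the vacuum.

Egorov's theorem and equi-integrability give $\mathbb S_n\rightharpoonup\mathbb S$ and $\rho_ns_nu_n\rightharpoonup\rho su$ in $L^1$. Testing the momentum equation with trigonometric polynomials now gives (1.3). Conservation of energy follows from (2.5), (5.1) and Lemma 5.2.

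### 5.4. The entropy flux in the vacuum

The sequence $G(\vartheta_n)$ is bounded only in $L^1W^{1,3/2}$, so it might concentrate in time. We show that its limit has no singular part.

**Lemma 5.3.** *Along a subsequence, $G(\vartheta_n)$ converges as measures on $[0,\infty)\times\mathbb T^d$ to a function $\overline G\in L^1_{loc}([0,\infty);W^{1,3/2})$. Moreover $\overline G=G(\vartheta)$ on $\{\rho>0\}$.*

*Proof. Step 1: structure of the limit.* Write $G(\vartheta_n)=w_n^2-1-G(\vartheta_n)^-$, where $w_n=(1+G(\vartheta_n)^+)^{1/2}$. By (P4), $|\nabla w_n|^2\le C\Sigma_n$, and both $w_n$ and $G(\vartheta_n)^-$ are bounded in $L^2H^1$. By (2.6),
$$\partial_t(\rho_ns_n)+\operatorname{div}\tilde J_n-\Delta w_n^2\ge c|\nabla w_n|^2,\tag{5.3}$$
where $\tilde J_n=J_n+\nabla G(\vartheta_n)^-$ is bounded in $L^{1+}L^2$.

Let $\Lambda\ge dt$ be the limit of the measures $\|w_n(t)\|_{H^1}^2dt$. Since $\|w_n^2\|_{W^{1,3/2}}\le C\|w_n\|_{H^1}^2$, we have
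$$w_n^2\rightharpoonup g_t(x)\,dx\,\Lambda(dt),\qquad g\in L^\infty(\Lambda;W^{1,3/2}).$$
By the continuity equation, $\rho_n\to\rho$ in $C([0,T];(W^{1,3/2})')$. Hence $\rho_nw_n^2\rightharpoonup\rho(t)g_t\,dx\,\Lambda(dt)$.

On the other hand, $\int\rho_n\vartheta_n^{\alpha+2/3}\le\|\vartheta_n^\alpha\|_{L^3}\|\rho_n\vartheta_n\|_{L^1}^{2/3}$. So $\rho_nw_n^2$ is bounded in $L^{1+}$. If $\Lambda^s$ is the singular part of $\Lambda$, it follows that $\rho(t)g_t=0$ for $\Lambda^s$-a.e. $t$. We must show that $g_t=0$ for $\Lambda^s$-a.e. $t$.

*Step 2: localization at a singular time.* Let $\gamma_0$ be the weak limit of $\|\tilde J_n(t)\|_{L^2}$, and set
$$\gamma=\gamma_0+\|\rho^{1/6}s\|_{L^6}^2+\|\sqrt\rho\,u\|_{L^3}^2\in L^1_{loc}([0,\infty)).$$
Write $I_\tau=(t_0-\tau,t_0+\tau)\cap[0,\infty)$. By differentiation of measures, $\Lambda^s$-a.e. $t_0$ is a $\Lambda$-Lebesgue point of $g$ and satisfies
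$$\rho(t_0)g_{t_0}=0,\qquad\int_{I_\tau}\gamma=o(\Lambda(I_\tau))\quad\text{as }\tau\to0.$$
Fix such a $t_0$. As $\Lambda(I_\tau)\ge\tau$, there is a sequence $\tau\to0$ along which $\Lambda(I_{2\tau})\le4\Lambda(I_\tau)$.

Take a cutoff $0\le\varphi(t)\le1$, equal to $1$ on $I_\tau$ and supported in $I_{2\tau}$, with $|\varphi'|\le2/\tau$. Set
$$a_\tau=\int\varphi\,d\Lambda,\qquad v_n=\Big(\frac1{a_\tau}\int\varphi\,w_n^2\,dt\Big)^{1/2}.$$
By Cauchy–Schwarz, $|\nabla v_n|^2\le a_\tau^{-1}\int\varphi|\nabla w_n|^2dt$. So $\limsup_n\|v_n\|_{H^1}\le1$. As $n\to\infty$ and then $\tau\to0$, $v_n$ converges weakly in $H^1$ to $v=\sqrt{g_{t_0}}$.

Let $\chi=\min(v/\eta,1)$, so that $\rho(t_0)\chi=0$. We test (5.3) with $a_\tau^{-1}\varphi\chi^2/(1+v_n)$. The term in which the gradient falls on $1/(1+v_n)$ in the conductive flux has a favorable sign. We obtain
$$c\int\frac{\chi^2|\nabla v_n|^2}{1+v_n}\le4\int\frac{v_n}{1+v_n}\,\chi\nabla v_n\cdot\nabla\chi+\mathrm{Err},\tag{5.4}$$
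$$\limsup_{n\to\infty}|\mathrm{Err}|\le\frac{C_\eta}{a_\tau}\int_{I_{2\tau}}\Big(\gamma_0+\frac1\tau\int\rho|s|\chi^2\,dx\Big)dt .$$
If $t_0=0$ there is also an initial term. It tends to zero with $n$, because then $\rho_0\chi=0$.

*Step 3: little matter enters the support of $\chi$.* Let $y(t)=\int\rho(t)\chi^2$. Then $y(t_0)=0$, and (1.2) gives
$$|y'|\le2\|\sqrt\rho\,u\|_{L^3}\|\sqrt\rho\,\chi\|_{L^6}\|\nabla\chi\|_{L^2}\le C_\eta\sqrt\gamma\;y^{1/6}.$$
Thus $y^{5/6}\le C_\eta\int_{I_{2\tau}}\sqrt\gamma$ on $I_{2\tau}$. By Hölder's inequality, $\int\rho|s|\chi^2\le\|\rho^{1/6}s\|_{L^6}\,y^{5/6}$. Therefore
$$\frac1\tau\int_{I_{2\tau}}\!\int\rho|s|\chi^2\le\frac{C_\eta}\tau\Big(\int_{I_{2\tau}}\sqrt\gamma\Big)^2\le C_\eta\int_{I_{2\tau}}\gamma=o(a_\tau).$$
So the error in (5.4) disappears in the limit. By weak lower semicontinuity,
$$c\int\frac{\chi^2|\nabla v|^2}{1+v}\le4\int_{0<v<\eta}|\nabla v|^2.$$
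Letting $\eta\to0$ shows that $v$ is constant. Since $\rho(t_0)v=0$ and the mass is positive, $v=0$.

The limit $\overline G$ is therefore a function. By Step 1, $\rho_nG(\vartheta_n)\rightharpoonup\rho\overline G$. This sequence is equi-integrable and converges in measure to $\rho G(\vartheta)$, which proves the last claim. $\square$

### 5.5. The entropy inequality

We extend $\vartheta$ to the vacuum by setting $\vartheta=G^{-1}(\overline G)$. The left side of (2.6), with its initial term, then converges to that of (1.5). It remains to bound $\Sigma_n$ from below.

By Egorov's theorem, $\{\rho>0\}$ is exhausted by sets on which $(\rho_n,\vartheta_n)$ converges uniformly, with limit in a compact subset of $(0,1)\times(0,\infty)$. On each of them, $\mathbb S_n:\nabla u_n/\vartheta_n$ is a positive definite quadratic form in $\mathbb Du_n$ with uniformly convergent coefficients. It is therefore weakly lower semicontinuous.

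Let $\Gamma'(\vartheta)=\sqrt{\kappa(\vartheta)}/\vartheta$, so that $\kappa|\nabla\log\vartheta_n|^2=|\nabla\Gamma(\vartheta_n)|^2$. We have $\Gamma(\vartheta_n)\rightharpoonup\overline\Gamma$ in $L^2H^1$, and $\overline\Gamma=\Gamma(\vartheta)$ on $\{\rho>0\}$. Since $\Gamma\circ G^{-1}$ is Lipschitz, $\Gamma(\vartheta)\in L^1W^{1,3/2}$. Two Sobolev functions which agree on a set have the same gradient a.e. on it. Hence
$$|\nabla\overline\Gamma|^2=\frac{\kappa(\vartheta)|\nabla\vartheta|^2}{\vartheta^2}\quad\text{a.e. on }\{\rho>0\}.$$
The other contributions to $\Sigma_n$ are nonnegative, so (1.5) follows by lower semicontinuity. The bounds in Definition 1.1 follow from (2.8), (2.9) and Lemma 3.1. This proves Theorem 2.3. $\square$

## Appendix A. Proof of Theorem 2.1

*Step 1: initial data.* Regularize $U_0=(\rho_0,m_0,\rho_0\vartheta_0)$ by $(1-h)[U_0]_h+h(\frac12,0,\frac12)$. Consider the following nonnegative convex functions of $U=(\rho,m,Q)$:
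$$\frac{|m|^2}\rho,\qquad-\log(1-\rho),\qquad Q-\rho\log\frac Q\rho .$$
By Jensen's inequality, their values on the regularized data are dominated by sequences that converge in $L^1$. They also converge a.e.; on $\{\rho_0=0\}$ this follows from the same domination. Hence they converge in $L^1$.

Choose $h=h(\varepsilon)\to0$ so slowly that $\varepsilon\|\sigma^{-6}\|_\infty+\varepsilon\|\nabla\rho\|_\infty\to0$. Finally, replace the smooth initial velocity by its projection under $\Pi_N$. For large $N$ this changes it by at most $\varepsilon$ in $L^\infty$.

*Step 2: existence for fixed $\varepsilon$ and $N$.* Local existence follows from the usual fixed point argument, as in [13, Ch. 3]. Let $u=\Pi_Nu$ be given and continuous in time.

- The first equation of (2.1) is linear and parabolic. Its solution stays in a compact subset of $(0,1)$ for a short time.
- The third equation is quasilinear and parabolic. Its right side has the form $f_1+f_2\vartheta$, with $f_1\ge0$ and $f_1,f_2$ bounded. The maximum principle keeps $\vartheta$ in a compact subset of $(0,\infty)$, and the theory of [18, Ch. V] applies.
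- Given $\rho,\vartheta,j$, the second equation is a linear differential system with a positive definite mass matrix.

Schauder's theorem gives a local solution, which is smooth by parabolic regularity. It continues as long as $u$ is bounded and $\rho$ stays in a compact subset of $(0,1)$.

All norms are equivalent on the range of $\Pi_N$, so Lemma 2.4 bounds $u$ in $L^1W^{1,\infty}$. The maximum principle then bounds $\rho$ from below, and (2.8) bounds $u$ uniformly in time. Consequently $\rho$ is uniformly Lipschitz in $x$. Since $\int\sigma^{-6}$ is bounded and $d\le3$, $\sigma$ is bounded from below. The solution is therefore global.

*Step 3: choice of $N$.* Fix $\varepsilon$ and $T=1/\varepsilon$. All bounds in this step are uniform in $N$.

The term containing $A''$ in $\Sigma$ bounds $\nabla\sigma^{-3}/\sqrt\vartheta$ in $L^2$. As in Lemma 2.4, $\sigma^{-3}$ is then bounded in $L^\infty L^2\cap L^{4/3}L^4\subset L^{8/3}(\Omega_T)$. So $1/\sigma$ is bounded in $L^8$. Since $P_{art}\le C\sigma^{-7}$, (2.9) shows that $p$ and $F$ are bounded in $L^{8/7}$.

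Interpolating between $L^2$ and $L^{16}$ gives
$$\|(1-\Pi_N)g\|_{L^8}\le CN^{-1/7}\big(\|g\|_{L^\infty}+\|\nabla g\|_{L^2}\big).$$
Hence (2.3) holds for large $N$.

The vector $W=(\ell,\log\vartheta,u)$ is bounded in $L^{4/3}W^{1,4/3}$. Let $\Xi$ be a smooth function such that $\Xi(W)$ is bounded in $L^m$, and let $1<m_1<m$. Multiplying $\Xi$ by a cutoff equal to one on $\{|W|\le k\}$ makes an error in $L^{m_1}$ that is uniformly small for large $k$. The truncated function is bounded in $L^\infty\cap L^{4/3}W^{1,4/3}$. It follows that
$$(1-\Pi_N)\Xi(W)\to0\quad\text{in }L^{m_1}\text{ as }N\to\infty.$$
We apply this to $p+p_e$, $\rho u\otimes u$ and $\rho u$, with $(m,m_1)$ equal to $(\frac87,\frac98)$, $(\frac43,\frac98)$ and $(\frac83,2)$ respectively. For $\rho u$ we then interpolate with the bound in $L^\infty L^2$. This gives (2.2) for large $N$. $\square$
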